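\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Hyponormality Classes of Toeplitz Operators]
{$p$-Hyponormality and Weak $k$-Hyponormality of Toeplitz Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study two scales of positivity conditions for Toeplitz operators on the Hardy space $H^2$ of the circle, one below hyponormality and one above it.

Firstly, we answer in the negative the question whether every $p$-hyponormal Toeplitz operator is hyponormal. For all $\frac12\le p<q\le1$ we construct a trigonometric polynomial whose Toeplitz operator is $p$-hyponormal but not $q$-hyponormal.

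Secondly, we show that the answer becomes affirmative for unimodular symbols.

Thirdly, we answer in the negative the question whether every quadratically hyponormal Toeplitz operator is $2$-hyponormal. In fact, for each $k\ge2$ there is a weakly $k$-hyponormal Toeplitz operator which is not $k$-hyponormal.
\end{abstract}

\maketitle

\section{Introduction}

Toeplitz operators and weighted shifts are the two classical testing grounds for the theory of hyponormal operators, and they have played opposite roles. Weighted shifts are flexible enough to supply many counterexamples. Toeplitz operators are rigid, and a mild positivity assumption often forces the symbol to have a very special form. It is therefore natural to ask which distinctions of the general theory survive for Toeplitz operators. This paper settles that question for two of them.

We first fix notation. For Hilbert space operators we write $[A,B]:=AB-BA$, and $u\otimes v$ denotes the operator $x\mapsto\langle x,v\rangle u$. An operator $T$ is \emph{hyponormal} if $[T^*,T]\ge0$. Let $P$ and $P^\perp$ be the orthogonal projections of $L^2\equiv L^2(\mathbb T)$ onto $H^2$ and $(H^2)^\perp$, and let $e_n:=z^n$. For $\varphi\in L^\infty$ the Toeplitz and Hankel operators are given by
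\[
T_\varphi f:=P(\varphi f),\qquad H_\varphi f:=P^\perp(\varphi f)\qquad(f\in H^2).
\]
They satisfy
\begin{equation}\label{basic}
T_\varphi^*T_\varphi=T_{|\varphi|^2}-H_\varphi^*H_\varphi,\qquad
T_\varphi T_\varphi^*=T_{|\varphi|^2}-H_{\overline\varphi}^*H_{\overline\varphi}.
\end{equation}
Hyponormality of $T_\varphi$ is thus an inequality between two Hankel operators, and it is completely understood.

\medskip
\noindent\textbf{Cowen's Theorem.} (\cite{Co2}, \cite{NT}) \emph{For $\varphi\in L^\infty$, the operator $T_\varphi$ is hyponormal if and only if $\varphi-k\overline\varphi\in H^\infty$ for some $k\in H^\infty$ with $\|k\|_\infty\le1$.}
\medskip

For $0<p\le1$, an operator $T$ is \emph{$p$-hyponormal} if
\[
(T^*T)^p\ge(TT^*)^p .
\]
The case $p=\frac12$ is the \emph{semi-hyponormality} of D. Xia \cite{Xi}; for other exponents see A. Aluthge \cite{Al}. By the L\"owner--Heinz inequality, $q$-hyponormality implies $p$-hyponormality when $p<q$. For scalar weighted shifts all these conditions coincide, because $T^*T$ and $TT^*$ commute.

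In the other direction, $T$ is \emph{$k$-hyponormal} if the operator matrix $\bigl([T^{*j},T^i]\bigr)_{i,j=1}^k$ is positive. It is \emph{weakly $k$-hyponormal} if every polynomial in $T$ of degree at most $k$ is hyponormal; for $k=2$ one says \emph{quadratically hyponormal}. Every $k$-hyponormal operator is weakly $k$-hyponormal. R. Curto \cite{Cu} showed with a weighted shift that the converse fails for $k=2$. For higher degrees see Curto and M. Putinar \cite{CP}, and the explicit shifts of Curto and S.H. Lee \cite{CSL}.

For Toeplitz operators one is led to the following questions (cf. \cite{CuL}, \cite{CLL}, \cite{Le}).

\medskip
\noindent\textbf{Problem A.} Is every $p$-hyponormal Toeplitz operator hyponormal?

\smallskip
\noindent\textbf{Problem B.} Is every quadratically hyponormal Toeplitz operator $2$-hyponormal? More generally, is every weakly $k$-hyponormal Toeplitz operator $k$-hyponormal?
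\medskip

We know of no earlier solution of either problem, and the partial results on Problem B are affirmative. Curto and W.Y. Lee \cite{CuL} proved that if $\varphi$ is a trigonometric polynomial and both $T_\varphi$ and $T_\varphi^2$ are hyponormal, then $T_\varphi$ is normal or analytic. The same holds for rational symbols (see Remark \ref{rational}). The best known examples outside that class have symbols $\psi+\lambda\overline\psi$, where $\psi$ maps the disk conformally onto the interior of an ellipse. C. Cowen and J. Long used them to solve Halmos's Problem 5 (\cite{CoL}, \cite{Co1}), and they include $2$-hyponormal operators which are not subnormal \cite{CLL}. But S.H. Lee and W.Y. Lee \cite{LL} showed that in this family, too, quadratic hyponormality and $2$-hyponormality coincide.

Section 2 collects some facts about fractional powers and multipliers of the Loewner kernel. In Section 3 we solve Problem A. We express the Hankel terms of \eqref{basic} through the holomorphic functional calculus of $T_{|\varphi|^2}$, so that $p$-hyponormality is controlled by a multiplier norm. This gives, for $\frac12\le p<q\le1$, a trigonometric Toeplitz operator which is $p$-hyponormal but not $q$-hyponormal (Theorem \ref{thmA}). In particular the answer to Problem A is negative for every $p<1$. For instance, the symbol
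\[
10\,\overline z+61+96z+9z^2
\]
gives a $\frac9{10}$-hyponormal operator which is not hyponormal. We also show that no such example has a unimodular symbol (Theorem \ref{unimodular}).

Section 4 shows that the answer to Problem B is negative for every $k\ge2$ (Theorem \ref{thmB}). We use a family of Toeplitz operators depending on one complex parameter. Apart from countably many exceptions, each $k$-hyponormal member has a whole neighborhood of weakly $k$-hyponormal members, and a connectedness argument then produces the gap. Section 5 records the questions that our methods leave open.

\section{Basic Facts and Preliminaries}

Throughout this section $\frac12\le p<1$, and $C$ is a positive invertible operator. For a bounded operator $V$ put
\[
L_p(V):=\frac{\sin\pi p}{\pi}\int_0^\infty t^p\,(C+t)^{-1}V(C+t)^{-1}\,dt .
\]
The map $L_p$ is linear and preserves positivity.

\begin{lemma}\label{linear}
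If $0\le V\le\delta C$ with $0<\delta\le1$, then
\[
(1-\delta)\bigl(C^p-(C-V)^p\bigr)\le L_p(V)\le C^p-(C-V)^p .
\]
\end{lemma}

\begin{proof}
The integral representation of $\lambda^p$ gives
\[
C^p-(C-V)^p=\frac{\sin\pi p}{\pi}\int_0^\infty t^p\bigl[(C-V+t)^{-1}-(C+t)^{-1}\bigr]dt .
\]
Put $R:=(C+t)^{-1/2}$ and $Z:=RVR$. Then $Z\ge0$, $\|Z\|<\delta$, and the expression in brackets equals $RZ(1-Z)^{-1}R$. Now use $(1-\delta)Z(1-Z)^{-1}\le Z\le Z(1-Z)^{-1}$.
\end{proof}

The \emph{Loewner kernel} of $\lambda^p$ is
\[
K_p(\lambda,\mu):=\frac{\lambda^p-\mu^p}{\lambda-\mu}
=\frac{\sin\pi p}{\pi}\int_0^\infty\frac{t^p\,dt}{(\lambda+t)(\mu+t)}\qquad(\lambda,\mu>0).
\]
We describe its multipliers by means of a classical Fourier integral, which is familiar from the theory of operator inequalities (cf. \cite{BP}):
\begin{equation}\label{fourier}
e^{(1-p)(s+s')/2}K_p(e^s,e^{s'})=\frac{\sinh\frac{p(s-s')}2}{\sinh\frac{s-s'}2}
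=\int_{\mathbb R}\frac{\sin\pi p\;e^{i(s-s')\xi}}{\cosh2\pi\xi+\cos\pi p}\,d\xi .
\end{equation}
Let $\Omega:=\mathbb C\setminus(-\infty,0]$ and $\Sigma:=\{s:|\Im s|<\pi\}$. On the Hardy space $H^2(\Sigma)$ define
\[
N_p(F):=\int_{\partial\Sigma}|F|^2+2\cos\pi p\int_{\mathbb R}|F|^2 ,
\]
the integrals being taken with respect to arc length. If $F(s)=\int f(\xi)e^{is\xi}d\xi$, then $N_p(F)=4\pi\int|f|^2(\cosh2\pi\xi+\cos\pi p)\,d\xi$. Hence
\begin{equation}\label{equiv}
(1+\cos\pi p)\int_{\partial\Sigma}|F|^2\le N_p(F)\le\int_{\partial\Sigma}|F|^2 ,
\end{equation}
and for real $s,s'$ the function \eqref{fourier} is a positive multiple of the reproducing kernel of $(H^2(\Sigma),N_p^{1/2})$.

For $r\in H^\infty(\Omega)$, let $\|r\|_{(p)}$ be the norm of multiplication by $r(e^s)$ on this space. This norm does not change when $r(\lambda)$ is replaced by $r(c\lambda)$ with $c>0$. By \eqref{equiv},
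\begin{equation}\label{normbound}
\|r\|_\infty\le\|r\|_{(p)}\le(1+\cos\pi p)^{-1/2}\|r\|_\infty .
\end{equation}

\begin{lemma}\label{mult}
Let $r\in H^\infty(\Omega)$, $v=r(C)u$ and $M\ge0$. If $\|r\|_{(p)}\le M$, then
\begin{equation}\label{dom}
L_p(v\otimes v)\le M^2L_p(u\otimes u).
\end{equation}
The converse holds if the vectors $C^nu$ $(n\ge0)$ are linearly independent.
\end{lemma}

\begin{proof}
Let $E$ be the spectral measure of $C$ and put $\nu_x:=\langle E(\cdot)u,x\rangle$. The quadratic form of $M^2L_p(u\otimes u)-L_p(v\otimes v)$ at $x$ equals
\[
\iint\bigl(M^2-r(\lambda)\overline{r(\mu)}\bigr)K_p(\lambda,\mu)\,d\nu_x(\lambda)\,d\overline{\nu_x}(\mu).
\]
If $\|r\|_{(p)}\le M$, the integrand is a continuous positive semidefinite kernel, and \eqref{dom} follows.

Conversely, let $S$ be the support of $\nu_u$. Every finitely supported measure on $S$ is a weak-$*$ limit of a bounded sequence of measures $\nu_x$. Thus \eqref{dom} makes the kernel positive semidefinite on $S$. This says that the adjoint of the multiplication operator has norm at most $M$ on the span of the kernel functions at the points of $\log S$. If the $C^nu$ are independent, then $S$ is an infinite compact subset of $(0,\infty)$, and that span is dense by the identity theorem.
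\end{proof}

\begin{lemma}\label{strict}
If $\frac12\le p<q<1$ and $\|r\|_{(q)}>\|r\|_\infty$, then $\|r\|_{(p)}<\|r\|_{(q)}$.
\end{lemma}

\begin{proof}
Put $M:=\|r\|_{(q)}$ and $\theta:=\cos\pi p/\cos\pi q\in[0,1)$, so that $N_p=\theta N_q+(1-\theta)N_{1/2}$. Writing $rF$ for $r(e^s)F(s)$, we get
\[
M^2N_p(F)-N_p(rF)\ge(1-\theta)\bigl(M^2-\|r\|_\infty^2\bigr)N_{1/2}(F).
\]
Since $N_{1/2}\ge N_p$, the result follows.
\end{proof}

Our multipliers will be built from inverse functions of cubics. For $\mathbf b=(b_1,b_2,b_3)$ with $0\le b_1\le b_2\le b_3$ put
\[
\Pi_{\mathbf b}(x):=\prod_{j=1}^3(x+b_j),\qquad
\Lambda_{\mathbf b}(x):=\sum_{j=1}^3\log(x+b_j),
\]
with principal logarithms, and
\[
G_{\mathbf b}:=\bigl\{x\in\mathbb C\setminus(-\infty,-b_1]:\ |\Im\Lambda_{\mathbf b}(x)|<\pi\bigr\}.
\]
Such inverse functions were studied by M. Uchiyama \cite{Uc} in connection with operator monotonicity. We include a proof of what we need.

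\begin{lemma}\label{inverse}
The polynomial $\Pi_{\mathbf b}$ maps $G_{\mathbf b}$ conformally onto $\Omega$, and its inverse $Y_{\mathbf b}:\Omega\to G_{\mathbf b}$ satisfies $\Re Y_{\mathbf b}>-b_2$.
\end{lemma}

\begin{proof}
On the upper half-plane $\Im\Lambda_{\mathbf b}'<0$. Integration along segments shows that $\Lambda_{\mathbf b}$ is one-to-one there, and likewise on the lower half-plane. Also $\Im\Lambda_{\mathbf b}(x)$ has the sign of $\Im x$, and $\Lambda_{\mathbf b}$ increases on $(-b_1,\infty)$. So $\Pi_{\mathbf b}=e^{\Lambda_{\mathbf b}}$ maps $G_{\mathbf b}$ injectively into $\Omega$.

If $x\in G_{\mathbf b}$ and $\Im x>0$, then $0<\arg(x+b_1)+\arg(x+b_2)<\pi$. Therefore
\[
0<\Im\bigl((x+b_1)(x+b_2)\bigr)=(2\Re x+b_1+b_2)\Im x .
\]
By symmetry, $\Re x>-b_2$ on all of $G_{\mathbf b}$. A boundary point of $G_{\mathbf b}$ therefore either lies in $[-b_2,-b_1]$ or satisfies $|\Im\Lambda_{\mathbf b}|=\pi$. In both cases $\Pi_{\mathbf b}\le0$ there. As $\Pi_{\mathbf b}$ is proper, $\Pi_{\mathbf b}(G_{\mathbf b})$ is both open and closed in $\Omega$.
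\end{proof}

\begin{lemma}\label{model}
Let $Y:=Y_{(0,0,1)}$ and $\rho:=1/(1+Y)$.
\begin{enumerate}
\item[(a)] As $\mathbf b\to(0,0,1)$, we have $1/(1+Y_{\mathbf b})\to\rho$ uniformly on $\Omega$.
\item[(b)] If $\frac12\le p<q<1$, then $1\le\|\rho\|_{(p)}<\|\rho\|_{(q)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\mathbf b_n\to(0,0,1)$ and $\lambda_n\in\Omega$. It suffices to find a subsequence along which $(1+Y_{\mathbf b_n}(\lambda_n))^{-1}-\rho(\lambda_n)\to0$. By symmetry we may assume that $\Im\lambda_n\ge0$. If $\lambda_n\to\infty$, both terms tend to $0$. Otherwise we may assume that $\lambda_n\to\lambda$, $Y_{\mathbf b_n}(\lambda_n)\to y$ and $Y(\lambda_n)\to y'$. Then $y$ and $y'$ lie in the closed first quadrant and are roots of $x^2(1+x)=\lambda$.

If $\lambda=0$, then $y=y'=0$. If $\lambda\ne0$, then $\Lambda:=\Lambda_{(0,0,1)}$ takes the value $\lim\log\lambda_n$ at both points. The closed quadrant with the origin removed is convex, and $\Re\Lambda'>0$ on it. So again $y=y'$.

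(b) We have $\Re Y>0$ and $Y\sqrt{1+Y}=\sqrt\lambda$. Hence $|Y|\le|\lambda|^{1/2}$ and $Y=\sqrt\lambda+O(|\lambda|)$ as $\lambda\to0$. Thus $\|\rho\|_\infty=1$ and
\[
1-|\rho(\lambda)|^2=2\Re\sqrt\lambda+O(|\lambda|).
\]
This estimate holds throughout $\Omega$, being trivial when $|\lambda|$ is bounded away from $0$. For $\lambda=e^s$ the main term vanishes on $\partial\Sigma$ and equals $2e^{s/2}$ on $\mathbb R$. Taking $F_n(s):=e^{-(s+n)^2}$, we obtain a constant $c>0$ with
\[
N_q(F_n)-N_q(\rho F_n)=c\cos(\pi q)\,e^{-n/2}+O(e^{-n}).
\]
This is negative for large $n$. So $\|\rho\|_{(q)}>1$, and Lemma \ref{strict} applies.
\end{proof}

\section{$p$-Hyponormality of Toeplitz Operators}

We consider symbols of the form
\begin{equation}\label{symbol}
\varphi=a_{-1}\overline z+a_0+a_1z+a_2z^2=a_2\,\overline z\,(z+t_1)(z+t_2)(z+t_3),
\end{equation}
where $a_2>0$, $t_j>0$ and $t_j\ne1$. Put $b_j:=t_j+1/t_j>2$, numbered so that $b_1\le b_2\le b_3$, and $\kappa:=a_{-1}a_2$. On the circle $|z+t_j|^2=t_j(z+\overline z+b_j)$, so that
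\[
|\varphi|^2=\kappa\,\Pi_{\mathbf b}(z+\overline z).
\]
Let $C:=T_{|\varphi|^2}$ and $\omega:=\min_{\mathbb T}|\varphi|^2>0$; thus $C\ge\omega$. A direct calculation in \eqref{basic} gives $T_\varphi^*T_\varphi=C-V_1$ and $T_\varphi T_\varphi^*=C-V_2$, where
\begin{equation}\label{V}
V_1=a_{-1}^2\,e_0\otimes e_0,\qquad V_2=u\otimes u+a_2^2\,e_0\otimes e_0,\qquad u:=a_1e_0+a_2e_1 .
\end{equation}

The vectors $e_0$ and $u$ are linearly independent. The next lemma will show that they are nevertheless related by a function of $C$ which is holomorphic on the whole slit plane. As in M. Rosenblum's spectral theory \cite{Ro}, the proof rests on the factorization of $|\varphi|^2-\lambda$.

\begin{lemma}\label{calculus}
There is a holomorphic function $h$ on $\Omega$ such that
\[
e_1=h(C)e_0\qquad\text{and}\qquad|h(\lambda)-Y_{\mathbf b}(\lambda/\kappa)|\le2\quad(\lambda\in\Omega).
\]
\end{lemma}

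\begin{proof}
For $\lambda\in\Omega$ let $x_1:=Y_{\mathbf b}(\lambda/\kappa)$, $x_2$, $x_3$ be the roots of $\kappa\Pi_{\mathbf b}(x)=\lambda$. By Lemma \ref{inverse}, $x_2$ and $x_3$ lie outside $G_{\mathbf b}$, and hence outside $[-2,2]$. Whenever $x_j\notin[-2,2]$, let $\zeta_j$ be the solution of $\zeta+1/\zeta=x_j$ with $|\zeta|<1$. Define
\[
h:=x_1+\zeta_2+\zeta_3 .
\]
The numbers $x_2,x_3$ are the roots of a monic quadratic whose coefficients are holomorphic in $\lambda$. So symmetric holomorphic functions of $\zeta_2,\zeta_3$ are holomorphic on $\Omega$. In particular $h$ is holomorphic, and it clearly satisfies the inequality.

The spectrum of $C$ lies in the compact interval $I:=\kappa\Pi_{\mathbf b}([-2,2])\subset(0,\infty)$. For $\lambda\in\Omega\setminus I$ the number $\zeta_1$ is also defined, and
\[
|\varphi|^2-\lambda=c\,g(\overline z)g(z),\qquad
g(z):=\prod_{j=1}^3(1-\zeta_jz),\qquad c:=-\frac{\kappa}{\zeta_1\zeta_2\zeta_3}.
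\]
Hence $(C-\lambda)^{-1}=c^{-1}T_{1/g(z)}T_{1/g(\overline z)}$, which gives
\[
(C-\lambda)^{-1}e_0=\frac1{c\,g},\qquad
(C-\lambda)^{-1}e_1=\frac{z+\zeta_1+\zeta_2+\zeta_3}{c\,g}.
\]
It follows that
\[
(C-\lambda)^{-1}\bigl(e_1-h(\lambda)e_0\bigr)=\frac{z-1/\zeta_1}{c\,g}
=\frac{\zeta_2\zeta_3}{\kappa(1-\zeta_2z)(1-\zeta_3z)} .
\]
The right-hand side is an $H^2$-valued holomorphic function of $\lambda$ on all of $\Omega$. Integrating over a contour around $I$, we obtain $e_1-h(C)e_0=0$.
\end{proof}

\begin{proposition}\label{criterion}
Let $\varphi$ be as in \eqref{symbol}, and suppose that $d:=a_1-a_2(b_2+2)>0$. Then $r:=1/(a_1+a_2h)$ belongs to $H^\infty(\Omega)$, with $\|r\|_\infty\le1/d$. For $\frac12\le p<1$ the following hold.
\begin{enumerate}
\item[(a)] $T_\varphi$ is hyponormal if and only if $a_{-1}\le a_2$.
\item[(b)] If $a_{-1}^2\|r\|_{(p)}^2\le1-a_{-1}^2/\omega$, then $T_\varphi$ is $p$-hyponormal.
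\item[(c)] If $T_\varphi$ is $p$-hyponormal and $\delta:=(a_1^2+2a_2^2)/\omega<1$, then
\[
\bigl((1-\delta)a_{-1}^2-a_2^2\bigr)\|r\|_{(p)}^2\le1 .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Lemmas \ref{inverse} and \ref{calculus} give $\Re(a_1+a_2h)\ge d$ and $u=(a_1+a_2h(C))e_0$. Thus $\|r\|_\infty\le1/d$ and $e_0=r(C)u$.

(a) By \eqref{V}, $[T_\varphi^*,T_\varphi]=u\otimes u+(a_2^2-a_{-1}^2)e_0\otimes e_0$, and $u,e_0$ are independent.

For the other two parts put $D_j:=C^p-(C-V_j)^p$. Then $T_\varphi$ is $p$-hyponormal if and only if $D_1\le D_2$.

(b) The hypothesis forces $\delta_1:=a_{-1}^2/\omega<1$, and we have $V_1\le\delta_1C$ and $V_2\le C$. By Lemmas \ref{linear} and \ref{mult},
\[
D_1\le\frac{a_{-1}^2}{1-\delta_1}L_p(e_0\otimes e_0)\le L_p(u\otimes u)\le L_p(V_2)\le D_2 .
\]

(c) Here $V_2\le\delta C$, so Lemma \ref{linear} gives
\[
(1-\delta)L_p(V_1)\le(1-\delta)D_1\le(1-\delta)D_2\le L_p(V_2).
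\]
In other words,
\[
\bigl((1-\delta)a_{-1}^2-a_2^2\bigr)L_p(e_0\otimes e_0)\le L_p(u\otimes u).
\]
There is nothing to prove unless the coefficient on the left is positive. In that case the converse part of Lemma \ref{mult} applies, because $C^nu$ is a polynomial of degree exactly $3n+1$.
\end{proof}

We can now solve Problem A.

\begin{theorem}\label{thmA}
Let $\frac12\le p<q\le1$. There is a trigonometric polynomial $\varphi$ of the form \eqref{symbol} such that $T_\varphi$ is $p$-hyponormal but not $q$-hyponormal. In particular, for every $0<p<1$ there is a $p$-hyponormal Toeplitz operator which is not hyponormal.
\end{theorem}

\begin{proof}
By the L\"owner--Heinz inequality it suffices to prove the first assertion with $q<1$. Lemma \ref{model}(b) provides $0<\gamma<1$ with
\[
\gamma\|\rho\|_{(p)}<1<\gamma\|\rho\|_{(q)} .
\]
Fix $R>1$ so large that $\omega_0:=(R-1)^2(1-\gamma/R)^2$ satisfies
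\begin{equation}\label{choice}
\gamma^2\|\rho\|_{(p)}^2<1-\omega_0^{-1}\qquad\text{and}\qquad
(1-\omega_0^{-1})\gamma^2\|\rho\|_{(q)}^2>1 .
\end{equation}
For small $\varepsilon>0$ consider
\[
\varphi_\varepsilon:=\overline z\,(z+R)(z+\gamma/R)(1+\varepsilon z).
\]
For this symbol
\[
a_{-1}=\gamma,\qquad a_1=1+O(\varepsilon),\qquad a_2=\varepsilon,\qquad\omega=\omega_0(1-\varepsilon)^2 .
\]
The numbers $b_1,b_2$ do not depend on $\varepsilon$, while $b_3=\varepsilon+1/\varepsilon$. Thus $d\to1$ and $\varepsilon\mathbf b\to(0,0,1)$ as $\varepsilon\to0$.

Let $r_\varepsilon$ be the function of Proposition \ref{criterion}. Since $\varepsilon Y_{\mathbf b}(\varepsilon^{-3}\lambda)=Y_{\varepsilon\mathbf b}(\lambda)$, Lemma \ref{calculus} gives
\[
r_\varepsilon(\kappa\varepsilon^{-3}\lambda)=\frac1{1+Y_{\varepsilon\mathbf b}(\lambda)+O(\varepsilon)},
\]
uniformly for $\lambda\in\Omega$. Here $\Re Y_{\varepsilon\mathbf b}>-\varepsilon b_2$, so by Lemma \ref{model}(a) these functions converge uniformly to $\rho$. By \eqref{normbound} and dilation invariance,
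\[
\|r_\varepsilon\|_{(p)}\to\|\rho\|_{(p)}\qquad\text{and}\qquad\|r_\varepsilon\|_{(q)}\to\|\rho\|_{(q)} .
\]
Moreover $a_{-1}^2/\omega\to\gamma^2/\omega_0<1/\omega_0$ and $\delta\to1/\omega_0<1$. For small $\varepsilon$, the first inequality in \eqref{choice} and Proposition \ref{criterion}(b) show that $T_{\varphi_\varepsilon}$ is $p$-hyponormal. The second inequality and Proposition \ref{criterion}(c) show that it is not $q$-hyponormal.
\end{proof}

\begin{example}
For $n\ge3$ let $\varphi_n:=\overline z\,(nz+1)^2(z+n^2+1)$. Then
\[
a_{-1}=n^2+1,\quad a_2=n^2,\quad d=n(n+1)(n-1)^2,\quad\omega=n^4(n-1)^4 .
\]
By Proposition \ref{criterion}(a), $T_{\varphi_n}$ is never hyponormal. By \eqref{normbound} and Proposition \ref{criterion}(b), it is $p$-hyponormal, for $\frac12\le p<1$, as soon as
\[
\frac{a_{-1}^2}{d^2}\le(1+\cos\pi p)\Bigl(1-\frac{a_{-1}^2}{\omega}\Bigr).
\]
For fixed $p$ this holds for all large $n$. For $n=3$ we have $\varphi_3=10\overline z+61+96z+9z^2$, and the left-hand side is $100/2304<0.044$. If $p=\frac9{10}$, the right-hand side exceeds $0.045$. This is the example given in the Introduction. \qed
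\end{example}

The construction depends on the variation of $|\varphi|$, and this cannot be avoided. To see this we use C. Gu's extension of Cowen's Theorem \cite{Gu}: if $\psi_1,\psi_2\in L^\infty$ and $H_{\psi_1}^*H_{\psi_1}\le H_{\psi_2}^*H_{\psi_2}$, then $\psi_1-k\psi_2\in H^\infty$ for some $k\in H^\infty$ with $\|k\|_\infty\le1$.

\begin{theorem}\label{unimodular}
If $|\varphi|=1$ a.e. and $T_\varphi$ is $p$-hyponormal for some $0<p<1$, then $T_\varphi$ is hyponormal.
\end{theorem}

\begin{proof}
Put $H:=H_{\overline\varphi}$, $A:=H_\varphi^*H_\varphi$, $B:=H^*H$ and $f(x):=1-(1-x)^p$. By \eqref{basic}, the hypothesis says that $f(A)\le f(B)$. The Taylor coefficients of $f$ are nonnegative and sum to $1$, so $px\le f(x)\le px+(1-p)x^2$ on $[0,1]$. Hence
\begin{equation}\label{AB}
A\le B+\tfrac{1-p}{p}B^2\le\tfrac1pB .
\end{equation}

Suppose first that $\ker H\ne\{0\}$. By Beurling's Theorem $\ker H=\theta H^2$ with $\theta$ inner. Then $g:=\overline\varphi\theta$ is inner. It is coprime with $\theta$, since cancelling a common inner factor would enlarge $\ker H$. By \eqref{AB} we have $H_\varphi\theta=0$, that is, $\theta^2\overline g\in H^2$. So $g$ is constant, $\varphi$ is inner, and $T_\varphi$ is an isometry.

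Suppose now that $\ker H=\{0\}$. As the matrix of $H$ is symmetric, $H$ has dense range. By \eqref{AB} and Gu's theorem, $\varphi-k\overline\varphi\in H^\infty$ for some $k\in H^\infty$. Then $H_\varphi x=P^\perp(kHx)$, so the first inequality in \eqref{AB} yields
\[
\|P^\perp(kv)\|^2\le\|v\|^2+\tfrac{1-p}{p}\|P(\varphi v)\|^2
\]
for $v$ in the range of $H$, and hence for all $v\in(H^2)^\perp$. Replace $v$ by $\overline z^{\,n}v$ and let $n\to\infty$. We get $\|kv\|\le\|v\|$ for $v\in(H^2)^\perp$, and therefore for $v$ in the dense set $\bigcup_nz^n(H^2)^\perp$. Thus $\|k\|_\infty\le1$, and Cowen's Theorem completes the proof.
\end{proof}

\section{Weak $k$-Hyponormality of Toeplitz Operators}

In this section $k\ge2$ is fixed. It is convenient to work on the Hardy space $H^2(\mathbb C_+)\subset L^2(\mathbb R)$ of the upper half-plane. The Cayley transform makes each Toeplitz operator on this space unitarily equivalent to a Toeplitz operator on $H^2$.

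Put $\tau:=(\log2)/2\pi$ and $\mathcal U:=\{\beta\in\mathbb C:\Re\beta>\frac32\}$. For $\beta\in\mathcal U$ let $S_\beta$ be the Toeplitz operator with symbol
\begin{equation}\label{psi}
\psi_\beta(t):=\begin{cases}|t|^{-i\tau}&(t>0),\\[2pt]\dfrac{\beta}{\sqrt2}\,|t|^{-i\tau}&(t<0).\end{cases}
\end{equation}
For $x>0$ define
\[
a(x):=\frac{|1+\beta x|^2}{(1+x)(1+2x)},\qquad\mu_j(x):=\prod_{l=0}^{j-1}a(2^lx),
\]
and the real symmetric matrix
\[
M_\beta(x):=\left(\frac{\mu_{i+j}(x)-\mu_i(x)\mu_j(x)}{\sqrt{\mu_i(x)\mu_j(x)}}\right)_{i,j=1}^k .
\]
Note that $\det M_\beta$ is a rational function of $x$. Given $x\in[1,2]$, $\mathbf p=(p_1,\dots,p_k)\in\mathbb C^k$ and a finitely supported sequence $y=(y_n)_{n\in\mathbb Z}$, we write
\begin{equation}\label{form}
\mathbf y_n:=(p_1y_{n+1},\dots,p_ky_{n+k}),\qquad
\mathcal Q_{\beta,x,\mathbf p}(y):=\sum_{n\in\mathbb Z}\bigl\langle M_\beta(2^nx)\mathbf y_n,\mathbf y_n\bigr\rangle .
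\end{equation}

The first lemma combines the Mellin transform with the computation behind Curto's criterion for $k$-hyponormal weighted shifts \cite{Cu}.

\begin{lemma}\label{reduction}
\textup{(a)} $S_\beta$ is $k$-hyponormal if and only if $M_\beta(x)\ge0$ for all $x>0$.

\textup{(b)} If $\mathcal Q_{\beta,x,\mathbf p}\ge0$ for all $x\in[1,2]$ and all unit vectors $\mathbf p$, then $S_\beta$ is weakly $k$-hyponormal.
\end{lemma}

\begin{proof}
The substitution $F\mapsto e^{s/2}F(e^s)$ identifies $L^2(\mathbb R)$ with the $L^2$ space of the two edges of the strip $0<\Im s<\pi$. It carries $H^2(\mathbb C_+)$ onto the Hardy space of the strip. Take Fourier transforms on both edges. By the Paley--Wiener theorem the Hardy space becomes the space of square integrable pairs $(f(\xi),e^{-\pi\xi}f(\xi))$. In the variable $x=e^{-2\pi\xi}$ these are the functions
\[
f(x)\,\mathbf n(x),\qquad f\in L^2\bigl((0,\infty),dx/x\bigr),\qquad\mathbf n(x):=\frac{(1,\sqrt x)}{\sqrt{1+x}} .
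\]
Multiplication by $\psi_\beta$ moves the value at $x$ to the point $2x$ and multiplies its second component by $\beta/\sqrt2$. Projecting onto $\mathbf n(2x)$, we find that
\[
(S_\beta f)(2x)=\frac{1+\beta x}{\sqrt{(1+x)(1+2x)}}\,f(x).
\]
So $S_\beta$ is a direct integral, over $x\in[1,2]$, of bilateral weighted shifts. After a diagonal unitary change of basis the fiber at $x$ is given by $W\epsilon_n=\sqrt{a(2^nx)}\,\epsilon_{n+1}$, where $(\epsilon_n)$ is the standard basis of $\ell^2(\mathbb Z)$.

From $W^j\epsilon_n=\sqrt{\mu_j(2^nx)}\,\epsilon_{n+j}$ we get
\[
[W^{*j},W^i]\,\epsilon_{n+j}=M_\beta(2^nx)_{ij}\,\epsilon_{n+i}.
\]
Hence $\bigl([W^{*j},W^i]\bigr)_{i,j=1}^k$ is unitarily equivalent to $\bigoplus_nM_\beta(2^nx)$. This proves (a), since $M_\beta$ is continuous. The same identity shows that $\mathcal Q_{\beta,x,\mathbf p}$ is the quadratic form of the self-commutator of $\sum_{j=1}^k\overline{p_j}\,W^j$. Constant terms do not affect a self-commutator, so (b) follows.
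\end{proof}

\begin{lemma}\label{ends}
Let $\beta\in\mathcal U$. For every $x>0$ the diagonal entries of $M_\beta(x)$ are strictly positive. Moreover there are vectors $\mathbf v,\mathbf v'\in\mathbb R^k$ with strictly positive entries, depending continuously on $\beta$, such that
\begin{align*}
M_\beta(x)&=x\,\mathbf v\otimes\mathbf v+O(x^2)&&(0<x\le1),\\
M_\beta(x)&=x^{-1}\,\mathbf v'\otimes\mathbf v'+O(x^{-2})&&(x\ge1).
\end{align*}
The estimates are uniform for $\beta$ in compact subsets of $\mathcal U$.
\end{lemma}

\begin{proof}
The numbers $A:=2\Re\beta-3$ and $A':=\frac32-2\Re(1/\beta)$ are positive on $\mathcal U$, and
\[
a(2x)-a(x)=\frac{x\,(A+2|\beta|^2A'x)}{(1+x)(1+2x)(1+4x)}>0 .
\]
Therefore $M_\beta(x)_{jj}=\mu_j(2^jx)-\mu_j(x)>0$.

As $x\to0$ we have $a(x)=1+Ax+O(x^2)$, so $\mu_j(x)=1+A(2^j-1)x+O(x^2)$. This gives the first expansion, with $v_j=\sqrt A\,(2^j-1)$.

As $x\to\infty$ we have $a(x)=\ell\,(1-A'x^{-1}+O(x^{-2}))$, where $\ell:=|\beta|^2/2$. So
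\[
\mu_j(x)=\ell^j\bigl(1-2A'(1-2^{-j})x^{-1}+O(x^{-2})\bigr).
\]
This gives the second expansion, with $v'_j=\sqrt{2A'}\,\ell^{j/2}(1-2^{-j})$.
\end{proof}

By Lemma \ref{reduction}, $k$-hyponormality requires each matrix $M_\beta(2^nx)$ to be positive. Weak $k$-hyponormality concerns only the sum \eqref{form}, in which neighboring vectors $\mathbf y_n$ are linked. The next proposition exploits this difference.

\begin{proposition}\label{stable}
Let $\beta\in\mathcal U$. Suppose that $S_\beta$ is $k$-hyponormal and that $\det M_\beta$ is not identically zero. Then $S_{\beta'}$ is weakly $k$-hyponormal for all $\beta'$ in a neighborhood of $\beta$.
\end{proposition}

\begin{proof}
Suppose not. By Lemma \ref{reduction}(b) there are $\beta_\nu\to\beta$, points $x_\nu\in[1,2]$, unit vectors $\mathbf p^\nu$ and finitely supported sequences $y^\nu$ such that
\[
\mathcal Q_\nu(y^\nu)<0,\qquad\text{where }\ \mathcal Q_\nu:=\mathcal Q_{\beta_\nu,x_\nu,\mathbf p^\nu}.
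\]
We may assume that $x_\nu\to x$ and $\mathbf p^\nu\to\mathbf p$. For $0<s<1$ write $\|y\|_s^2:=\sum_ns^{2|n|}|y_n|^2$. Below, $c$ and $K$ denote positive constants independent of $\nu$, $n$ and $y$.

\medskip
\textbf{Step 1.} We claim that there is $s\in(\frac12,\frac1{\sqrt2})$ such that, for all large $\nu$ and all finitely supported $y$,
\begin{equation}\label{garding}
\mathcal Q_\nu(y)\ge c\|y\|_s^2-K\|y\|_{1/2}^2 .
\end{equation}
Let $\mathbf v^\nu,\mathbf v'^{\,\nu}$ be the vectors of Lemma \ref{ends} for $\beta_\nu$, and put
\[
E_n:=\sum_{j=1}^kv_j^\nu p_j^\nu y_{n+j}\quad(n<0),\qquad
E_n:=\sum_{j=1}^kv_j'^{\,\nu}p_j^\nu y_{n+j}\quad(n\ge0).
\]
That lemma gives
\begin{equation}\label{term}
\bigl\langle M_{\beta_\nu}(2^nx_\nu)\mathbf y_n,\mathbf y_n\bigr\rangle\ge c\,2^{-|n|}|E_n|^2-K4^{-|n|}|\mathbf y_n|^2 .
\end{equation}
The polynomials $\sum_jv_jp_j\zeta^j$ and $\sum_jv'_jp_j\zeta^j$ are not zero. Choose $s\in(\frac12,\frac1{\sqrt2})$ so that the first has no root on $|\zeta|=s$ and the second has no root on $|\zeta|=1/s$. For large $\nu$ the corresponding polynomials with index $\nu$ are uniformly bounded away from $0$ on these circles.

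Let $w_n:=s^{-n}y_n$ for $n<0$ and $w_n:=0$ for $n\ge0$. By Parseval's identity,
\[
\sum_{n\in\mathbb Z}\Bigl|\sum_{j=1}^kv_j^\nu p_j^\nu s^jw_{n+j}\Bigr|^2\ge c\sum_{n\in\mathbb Z}|w_n|^2 .
\]
The inner sum equals $s^{-n}E_n$ for $n<-k$, and it vanishes for $n\ge0$. For the remaining $k$ indices it is bounded by $K\|y\|_{1/2}$. Thus
\[
\sum_{n<0}s^{2|n|}|E_n|^2\ge c\sum_{n<0}s^{2|n|}|y_n|^2-K\|y\|_{1/2}^2 .
\]
The same argument, with $w_n:=s^ny_n$ for $n\ge0$, $w_n:=0$ for $n<0$, and the circle $|\zeta|=1/s$, gives this inequality for the sums over $n\ge0$. Since $s^2<\frac12$, summation of \eqref{term} proves \eqref{garding}.

\medskip
\textbf{Step 2.} Normalize so that $\|y^\nu\|_{1/2}=1$. By \eqref{garding} the norms $\|y^\nu\|_s$ are bounded. Since $s>\frac12$, a subsequence converges in the norm $\|\cdot\|_{1/2}$ to a sequence $y\ne0$. Let $\mathbf y_n$ be formed from $y$ and $\mathbf p$, and $\mathbf y_n^\nu$ from $y^\nu$ and $\mathbf p^\nu$.

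By \eqref{term}, the $n$th term of $\mathcal Q_\nu(y^\nu)$ becomes nonnegative after adding $K4^{-|n|}|\mathbf y_n^\nu|^2$. Also $\sum_n4^{-|n|}|\mathbf y_n^\nu|^2\to\sum_n4^{-|n|}|\mathbf y_n|^2<\infty$. Fatou's lemma therefore gives
\[
\sum_n\bigl\langle M_\beta(2^nx)\mathbf y_n,\mathbf y_n\bigr\rangle\le0 .
\]
Every term is nonnegative by Lemma \ref{reduction}(a). Hence
\begin{equation}\label{null}
\bigl\langle M_\beta(2^nx)\mathbf y_n,\mathbf y_n\bigr\rangle=0\qquad(n\in\mathbb Z).
\end{equation}

\medskip
\textbf{Step 3.} As $\det M_\beta$ is a nonzero rational function, $M_\beta(2^nx)$ is positive definite for all but finitely many $n$. By \eqref{null} only finitely many $\mathbf y_n$ are nonzero. Since $\mathbf p\ne0$, the sequence $y$ has finite support. Let $N$ be the largest index with $y_N\ne0$, and let $j$ be the smallest index with $p_j\ne0$. The only nonzero entry of $\mathbf y_{N-j}$ is the $j$th one. So \eqref{null} gives $M_\beta(2^{N-j}x)_{jj}=0$, which contradicts Lemma \ref{ends}.
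\end{proof}

It remains to find a parameter to which Proposition \ref{stable} applies and which lies on the boundary of the $k$-hyponormal set. Put
\[
\mathcal K:=\{\beta\in\mathcal U:S_\beta\text{ is $k$-hyponormal}\},\qquad
\mathcal Z:=\{2,4,8,\dots\}\cap\{\beta:\det M_\beta\equiv0\}.
\]

\begin{lemma}\label{points}
\textup{(a)} If $\beta\in\mathcal U\setminus\mathcal Z$, then $\det M_\beta\not\equiv0$.

\textup{(b)} $2^k\in\mathcal K\setminus\mathcal Z$.

\textup{(c)} $\frac74\in\mathcal U\setminus(\mathcal K\cup\mathcal Z)$.
\end{lemma}

\begin{proof}
Regard $a$ as a rational function, and let $m(x):=\prod_{l\ge1}a(2^{-l}x)$. This function is positive on $[0,\infty)$ and has a Taylor expansion $\sum_lc_lx^l$ at the origin, with $c_0=1$. It satisfies
\begin{equation}\label{fe}
(1+x)(1+2x)\,m(2x)=(1+\beta x)(1+\overline\beta x)\,m(x),
\end{equation}
so that $\mu_j(x)=m(2^jx)/m(x)$. Let $\Gamma_k(x):=\bigl(m(2^{i+j}x)\bigr)_{i,j=0}^k$. Up to a positive diagonal congruence, $M_\beta(x)$ is the Schur complement of the upper left entry of $\Gamma_k(x)$. Hence the two matrices are simultaneously positive, and simultaneously singular. For small $x$ the Cauchy--Binet formula gives
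\begin{equation}\label{CB}
\det\Gamma_k(x)=\sum_{l_0<\dots<l_k}c_{l_0}\cdots c_{l_k}\,x^{l_0+\dots+l_k}\prod_{i<j}(2^{l_j}-2^{l_i})^2 .
\end{equation}

(a) Suppose $\det M_\beta\equiv0$. If more than $k$ of the $c_l$ were nonzero, then \eqref{CB} would have a unique nonzero term of lowest order. So $m$ is a polynomial. The polynomials $m(x)$ and $m(2x)$ have the same number of zeros in the set $\{-2^n:n\in\mathbb Z\}$, counted with multiplicity. By \eqref{fe}, $-1/\beta$ belongs to this set. Thus $\beta\in\mathcal Z$.

(b) For $\beta=2^k$ the product telescopes to
\[
m(x)=\prod_{l=0}^{k-1}(1+2^lx)\prod_{l=1}^{k-1}(1+2^lx).
\]
This polynomial has $2k\ge k+1$ coefficients, all positive. So $\Gamma_k(x)=\sum_lc_lx^l\,\mathbf w_l\otimes\mathbf w_l$, where $\mathbf w_l:=(2^{li})_{i=0}^k$. These Vandermonde vectors span $\mathbb C^{k+1}$, and hence $\Gamma_k(x)$ is positive definite for all $x>0$.

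(c) For real $\beta$, comparison of coefficients in \eqref{fe} gives
\[
c_1=2\beta-3,\qquad3c_2=(5\beta-8)(\beta-2).
\]
For $\beta=\frac74$ we get $c_1>0>c_2$. By \eqref{CB}, $\det\Gamma_2(x)<0$ for small $x>0$. Since $\Gamma_2(x)$ is a principal submatrix of $\Gamma_k(x)$, Lemma \ref{reduction}(a) shows that $\frac74\notin\mathcal K$.
\end{proof}

The solution of Problem B follows.

\begin{theorem}\label{thmB}
For every $k\ge2$ there is $\varphi\in L^\infty$ such that $T_\varphi$ is weakly $k$-hyponormal but not $k$-hyponormal. In particular, there is a quadratically hyponormal Toeplitz operator which is not $2$-hyponormal.
\end{theorem}

\begin{proof}
The set $\mathcal U\setminus\mathcal Z$ is a half-plane with a discrete set removed, so it is connected. By Lemma \ref{reduction}(a), $\mathcal K\setminus\mathcal Z$ is relatively closed in it. By Lemma \ref{points}(b) and (c), this subset is nonempty and proper. It is therefore not open, and some $\beta\in\mathcal K\setminus\mathcal Z$ is a limit of points $\beta_\nu\notin\mathcal K$.

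By Lemma \ref{points}(a) and Proposition \ref{stable}, $S_{\beta_\nu}$ is weakly $k$-hyponormal for large $\nu$, although it is not $k$-hyponormal. For such $\nu$, take $\varphi(z):=\psi_{\beta_\nu}\bigl(i\frac{1+z}{1-z}\bigr)$.
\end{proof}

\begin{remark}\label{rational}
In contrast with Theorem \ref{thmA}, the symbol in Theorem \ref{thmB} cannot be rational. Indeed, if $\varphi$ is rational and both $T_\varphi$ and $T_\varphi^2$ are hyponormal, then $T_\varphi$ is normal or analytic, and hence $k$-hyponormal for every $k$. This is the scalar case of \cite[Theorem 4.5]{CHL}, which is attributed there to Gu. \qed
\end{remark}

\section{Open Problems}

\noindent\textbf{1. Small exponents.} Theorem \ref{thmA} separates the exponents $p<q$ whenever $q>\frac12$. It does not separate two exponents in $(0,\frac12]$. For such $p$ the form $N_p$ is an integral against a positive measure, so the corresponding multiplier norm is just $\|r\|_\infty$ and no longer depends on $p$.

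\begin{problem}
Let $0<p<\frac12$. Is every $p$-hyponormal Toeplitz operator semi-hyponormal?
\end{problem}

\noindent\textbf{2. The size of the gap.} The operators of Theorem \ref{thmB} are small perturbations of $k$-hyponormal ones. Their symbols are given by \eqref{psi}, but the proof does not produce a numerical value of $\beta$.

\begin{problem}
Determine all $\beta\in\mathcal U$ for which $S_\beta$ is weakly $k$-hyponormal. For $k\ge3$, is there a weakly $k$-hyponormal Toeplitz operator which is not even $2$-hyponormal?
\end{problem}

\begin{thebibliography}{CHL}

\bibitem[Al]{Al} A. Aluthge, \emph{On $p$-hyponormal operators for $0<p<1$}, Integral Equations Operator Theory \textbf{13} (1990), 307--315.

\bibitem[BP]{BP} R. Bhatia and K.R. Parthasarathy, \emph{Positive definite functions and operator inequalities}, Bull. London Math. Soc. \textbf{32} (2000), 214--228.

\bibitem[Co1]{Co1} C. Cowen, \emph{More subnormal Toeplitz operators}, J. Reine Angew. Math. \textbf{367} (1986), 215--219.

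\bibitem[Co2]{Co2} C. Cowen, \emph{Hyponormality of Toeplitz operators}, Proc. Amer. Math. Soc. \textbf{103} (1988), 809--812.

\bibitem[CoL]{CoL} C. Cowen and J. Long, \emph{Some subnormal Toeplitz operators}, J. Reine Angew. Math. \textbf{351} (1984), 216--220.

\bibitem[Cu]{Cu} R.E. Curto, \emph{Quadratically hyponormal weighted shifts}, Integral Equations Operator Theory \textbf{13} (1990), 49--66.

\bibitem[CHL]{CHL} R.E. Curto, I.S. Hwang and W.Y. Lee, \emph{Hyponormality and subnormality of block Toeplitz operators}, arXiv:1201.5976.

\bibitem[CSL]{CSL} R.E. Curto and S.H. Lee, \emph{Quartically hyponormal weighted shifts need not be $3$-hyponormal}, arXiv:math/0610887.

\bibitem[CLL]{CLL} R.E. Curto, S.H. Lee and W.Y. Lee, \emph{Subnormality and $2$-hyponormality for Toeplitz operators}, Integral Equations Operator Theory \textbf{44} (2002), 138--148.

\bibitem[CuL]{CuL} R.E. Curto and W.Y. Lee, \emph{Joint hyponormality of Toeplitz pairs}, Mem. Amer. Math. Soc. \textbf{150} (2001), no. 712.

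\bibitem[CP]{CP} R.E. Curto and M. Putinar, \emph{Nearly subnormal operators and moment problems}, J. Funct. Anal. \textbf{115} (1993), 480--497.

\bibitem[Gu]{Gu} C. Gu, \emph{A generalization of Cowen's characterization of hyponormal Toeplitz operators}, J. Funct. Anal. \textbf{124} (1994), 135--148.

\bibitem[LL]{LL} S.H. Lee and W.Y. Lee, \emph{Quadratic hyponormality and $2$-hyponormality for Toeplitz operators}, Integral Equations Operator Theory \textbf{54} (2006), 597--602.

\bibitem[Le]{Le} W.Y. Lee, \emph{Lecture Notes on Operator Theory}, Seoul National University.

\bibitem[NT]{NT} T. Nakazi and K. Takahashi, \emph{Hyponormal Toeplitz operators and extremal problems of Hardy spaces}, Trans. Amer. Math. Soc. \textbf{338} (1993), 753--767.

\bibitem[Ro]{Ro} M. Rosenblum, \emph{A concrete spectral theory for self-adjoint Toeplitz operators}, Amer. J. Math. \textbf{87} (1965), 709--718.

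\bibitem[Uc]{Uc} M. Uchiyama, \emph{Operator monotone functions which are defined implicitly and operator inequalities}, J. Funct. Anal. \textbf{175} (2000), 330--347.

\bibitem[Xi]{Xi} D. Xia, \emph{Spectral Theory of Hyponormal Operators}, Birkh\"auser, Basel, 1983.

\end{thebibliography}

\end{document}
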